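\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\alg}{\mathfrak A}
\newcommand{\Fo}{\mathfrak F}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\infspec}{inf\,spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the Chen--Fr\"ohlich theorem]
{An elementary proof of the Chen--Fr\"ohlich theorem on coherent infrared representations}
\author{Claude}
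\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen and Fr\"ohlich on the
infrared representations determined by a dressed Pauli electron in non-relativistic QED.
The original proof rests on a renormalization group bound on the electron mass, and later
ones on an inductive construction of dressed ground states. We replace both by an iteration
for one scalar quantity, the second difference of the ground state energy in the total momentum.
The mass bound then follows from the pull-through formula.
The argument includes spin and covers every momentum $|p|<\frac13$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H(p,\sigma)$ be the Hamiltonian of a spin $\frac12$ electron coupled to the quantized
radiation field, at total momentum $p$, with a fixed ultraviolet cutoff and an infrared
regularization $\sigma$. Let $E(p,\sigma)$ be its ground state energy.
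Chen and Fr\"ohlich \cite{CF} proved that, for small coupling and $|p|<\frac13$, the ground states
have limit points as $\sigma\searrow0$, when regarded as states on the photon algebra.
They showed that these limits belong to an explicit coherent representation, which is
Fock exactly when $p=0$. This extended Fr\"ohlich's results for Nelson's model \cite{F1,F2}, and
it identified the dressing transformation used in the theory of Compton scattering \cite{CFP1}.

The hard part of their proof is a bound on the renormalized mass that is uniform in $\sigma$.
It is imported from the operator-theoretic renormalization group analysis in \cite{Ch,BCFS}.
A second route is Pizzo's iterative perturbation theory \cite{Pi}. It was carried out for the
spinless electron in \cite{CFP2,FP}, and streamlined by K\"onenberg and Matte \cite{KM} for the
semi-relativistic model with spin. On this route, dressed ground states and resolvent estimates
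are propagated through infinitely many scales. It yields more than the theorem of \cite{CF}, namely rates of
convergence and a $C^2$ mass shell, which we do not pursue.
A third route is due to Hasler and Siebert \cite{HS}; see also \cite{HHS}.
It is non-perturbative and uses the concavity of $E-p^2/2$.
It gives dressed ground states for almost every $p$, and for spin $\frac12$ it assumes an energy inequality.
It does not reach a prescribed momentum, or show that $\nabla E\ne0$ for all small $p\neq0$.

In this note we prove the main theorems of \cite{CF} without using any of these results.
The point is to show that $\nabla_pH-\nabla E$ is small at low energies. Since $H$ is quadratic in $p$,
this amounts to showing that the graph of $E$ is flat near $p$.
Let $D(w)$ be the largest second difference of the concave function $E-p^2/2$ at $p$, with step at most $w$.
Removing the photons of energy below $\rho$ changes $E$ by $O(\sqrt\alpha\,\rho)$ and opens a gap $\rho/4$.
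If $\rho\geq D(w)$, the gap forces the second differences of the cutoff energy to decay quadratically
at steps smaller than $w$. Hence
\[
   D(w)\le\rho\quad\Longrightarrow\quad D(\theta w)\le(72\,\theta^2+C\sqrt\alpha\,)\,\rho
\]
for small $\theta$, and iteration gives $D(w)\le Cw^{3/2}$.
The marginal interaction costs only the term $C\sqrt\alpha$. No dressing transformation enters the iteration,
and ground states at different scales are never compared.
One application of the pull-through formula then identifies the coherent photon cloud,
and a second one gives the uniform mass bound.

The iteration is modelled on the ``improvement of flatness'' of elliptic regularity theory, as in \cite{Ca}.
To our knowledge it has not been applied to the mass shell before. The other tools are known.
The gap estimate is that of \cite{Pi,CFP2}, proved with form bounds as in \cite{KM}.
Subtracting $\nabla E$ in the pull-through formula is the idea of \cite{CF}, and concavity is used to control
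the resulting resolvent in \cite{HS}. The compactness argument goes back to \cite{F1,GLL}.
We count ground states by Kramers' theorem \cite{LMS} and by their overlap with a vacuum \cite{HSp}.

\section{Definition of the model}

Let $\Fo$ be the symmetric Fock space over $\hh=L^2(\R^3)\otimes\C^2$, with vacuum $\Omega$, and let
$\cH=\C^2\otimes\Fo$. The letter $k$ stands for a photon momentum together with a polarization index, and
$\int dk$ includes the sum over that index. We write $a_k$ for the annihilation operators, and
$N_f$, $H_f$, $P_f$ for the number, energy and momentum of the photons. We put
\[
  \phi(g)=a^*(g)+a(g),\qquad W(g)=e^{a^*(g)-a(g)},\qquad\text{so that}\quad W(g)^*a_kW(g)=a_k+g(k).
\]
We use real polarization vectors $\epsilon_k\perp k$. Passing to helicities is a unitary change of basis at each
momentum, and affects only constants.

Fix a bounded radial function $\kappa_0\ge0$ that equals $1$ for $|k|\le\frac12$ and vanishes for $|k|>1$.
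A \emph{form factor} is a measurable radial function with $0\le\kappa\le\kappa_0$. Put
\[
  e=\sqrt\alpha,\qquad G_k=e\,\kappa(k)|k|^{-1/2}\epsilon_k,\qquad S_k=i\,\tau\cdot(k\wedge G_k),
\]
where $\tau$ is the vector of Pauli matrices. The fiber Hamiltonian is
\begin{equation}\label{H}
  H(p)=\tfrac12v^2+Z+H_f,\qquad v=p-P_f-\phi(G),\qquad Z=\int(S_ka_k^*+S_k^*a_k)\,dk ,
\end{equation}
and $E(p)=\infspec H(p)$. The form factors $\kappa_\sigma=\min(1,|k|/\sigma)\,\kappa_0$, with $0<\sigma\le\frac12$,
give the operators $H(p,\sigma)$ and energies $E(p,\sigma)$ of \cite{CF}. The form factor $\kappa_0$ gives $H(p,0)$ and $E(p,0)$.
Throughout, $0<\alpha<\alpha_0$ with $\alpha_0$ sufficiently small. The number $\alpha_0$ and the constants $c,C>0$
depend only on $\sup\kappa_0$.

We use the following standard facts.

(A) For $\psi\in D(H_f^{1/2})$,
\begin{equation}\label{field}
  \|a(g)\psi\|\le\big\||k|^{-1/2}g\big\|\,\|H_f^{1/2}\psi\|,\qquad
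  \|a^*(g)\psi\|^2=\|a(g)\psi\|^2+\|g\|^2\|\psi\|^2 .
\end{equation}
Here only the modes in the support of $g$ need be counted in $H_f$.
By the Kato--Rellich theorem, $H(p)$ is selfadjoint on $D(H_f)\cap D(P_f^2)$. The finite-particle vectors with
compactly supported wave functions form a core.

(B) $E$ is rotation invariant. Since $H(p+q)=H(p)+q\cdot v+q^2/2$, the function $F(p)=E(p)-p^2/2$ is an infimum of
affine functions, and so is concave.

(C) Let $\Theta$ be complex conjugation followed by $\tau_2$. It is antiunitary, $\Theta^2=-1$, and it commutes with
$H(p)$, $v$ and $N_f$. Thus eigenspaces of $H(p)$ have even dimension. On a two-dimensional eigenspace,
the expectations of $v$ and $N_f$ are the same in all unit vectors.

The next theorem contains the spectral information that we need. In \cite{CF} it is part of the input from \cite{Ch,BCFS}.
Here it is proved in Section \ref{sec:key}.

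\begin{theorem}\label{thm:shell}
Let $|p|<\frac13$. For $\sigma>0$, $E(p,\sigma)$ is an eigenvalue of multiplicity two.
For $\sigma\ge0$, $E(\cdot,\sigma)$ is differentiable at $p$, and
\begin{equation}\label{grad}
   |\nabla E(p,\sigma)-p|\le C\alpha|p|,\qquad \lim_{\sigma\searrow0}\nabla E(p,\sigma)=\nabla E(p,0).
\end{equation}
\end{theorem}

\section{Statement of the main Theorems}

Fix $|p|<\frac13$. For each $\sigma>0$, let $\Psi_\sigma$ be any normalized ground state of $H(p,\sigma)$.
For $\sigma\ge0$, put $u_\sigma=\nabla E(p,\sigma)$ and
\begin{equation}\label{f}
   f_\sigma(k)=\sqrt\alpha\;\frac{\kappa_\sigma(k)}{|k|^{1/2}}\;\frac{\epsilon_k\cdot u_\sigma}{|k|-k\cdot u_\sigma}.
\end{equation}
This is the function $v_{p,\sigma,\lambda}$ of \cite{CF}, where it is printed with a minus sign.
The minus sign belongs to the coupling $p-P_f+\sqrt\alpha A$ of \cite{CFP2}. For the Hamiltonian \eqref{H},
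which is the one in \cite{CF}, the computation in Section \ref{sec:pull} gives \eqref{f}.
The proofs are the same for either sign of the coupling.

\subsection{Estimates on the expected photon number}

\begin{theorem}\label{thm:number}
For $0<\sigma\le\frac12$,
\[
  \Big(c\alpha|u_\sigma|^2\log\frac1\sigma-C\alpha\Big)_+\le\la\Psi_\sigma,N_f\Psi_\sigma\ra
  \le C\alpha+C\alpha|u_\sigma|^2\log\frac1\sigma .
\]
Here $u_\sigma=0$ if and only if $p=0$.
\end{theorem}

\subsection{Infrared representations}

Let $\Fo_\rho$ be the Fock space of the photons with $|k|\geq\rho$. Let $\alg_\rho$ be the algebra of bounded operators on $\Fo_\rho$,
acting on $\Fo$, and let $\alg$ be the norm closure of $\bigcup_{\rho>0}\alg_\rho$. Its defining representation $\pi_{Fock}$
is irreducible. Put $\omega_{p,\sigma}=\la\Psi_\sigma,\,\cdot\,\Psi_\sigma\ra$. The shift $a_k\mapsto a_k+f_0(k)$ defines an
automorphism $\alpha_p$ of $\alg$, by
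\[
   \alpha_p(A)=W(f_0\1_{|k|\ge\rho})^*\,A\,W(f_0\1_{|k|\ge\rho}),\qquad A\in\alg_\rho .
\]
To define local algebras, identify $\hh$ with the transverse vector fields in $L^2(\R^3;\C^3)$.
For a bounded region $B\subset\R^3$, the algebra $\alg(B)$ is generated by the operators $W(ig)=e^{i\phi(g)}$ with
\begin{equation}\label{local}
    g=|k|^{-1/2}\big(\hat\jmath_1+i|k|\,\hat\jmath_2\big)_\perp,\qquad j_1,j_2\in C_c^\infty(B;\R^3).
\end{equation}
These are the exponentials of the vector potential and the electric field, smeared in $B$.

\begin{theorem}\label{thm:rep}
Let $|p|<\frac13$.
\begin{itemize}
\item[1.] Every sequence $\sigma_i\searrow0$ has a subsequence along which $\omega_{p,\sigma_i}(A)$ converges for all $A\in\alg$.
The limit state $\omega_p$ is normal on each $\alg_\rho$.
\item[2.] For almost every $k$, uniformly in $\sigma\ge0$ and with $\omega_{p,0}=\omega_p$,
\[
   0\le\omega_{p,\sigma}(a_k^*a_k)-|\omega_{p,\sigma}(a_k)|^2\le C\alpha\,\frac{\kappa_\sigma(k)^2}{|k|^{5/2}} .
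\]
In particular, the integral over $k$ of the middle term is at most $C\alpha$.
\item[3.] The GNS representation $\pi_p$ of $\omega_p$ is quasi-equivalent to $\pi_{Fock}\circ\alpha_p$.
\item[4.] (i) If $p=0$, then $\lim_{\sigma\searrow0}\omega_{0,\sigma}(N_f)$ exists and is at most $C\alpha$, and $\pi_0$ is
quasi-equivalent to $\pi_{Fock}$.

\noindent (ii) If $p\neq0$, then $\omega_{p,\sigma}(N_f)\to\infty$, and $\pi_p$ is disjoint from $\pi_{Fock}$.
Nevertheless, the GNS representation of $\omega_p$ restricted to
\begin{itemize}
\item[(a)] $\alg_\rho$, for any $\rho>0$, or
\item[(b)] $\alg(B)$, for any bounded region $B$,
\end{itemize}
is quasi-equivalent to the Fock representation of that algebra.
In (b), $\omega_p$ is again the limit of $\omega_{p,\sigma_i}$ along the subsequence.
\end{itemize}
\end{theorem}

For spin $0$, omit $\C^2$, $Z$ and $\Theta$, and replace multiplicity two by multiplicity one. The proofs are otherwise unchanged.

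\section{Proofs of Theorems \ref{thm:number} and \ref{thm:rep}}

Both theorems follow from Theorem \ref{thm:shell} and the next proposition, which concerns the dressed vectors
$\Phi_\sigma=W(f_\sigma)^*\Psi_\sigma$.

\begin{proposition}\label{prop}
For $\sigma>0$ and almost every $k$,
\begin{equation}\label{key}
   \|a_k\Phi_\sigma\|=\|(a_k-f_\sigma(k))\Psi_\sigma\|\le Ce\,\kappa_\sigma(k)\,|k|^{-7/6}.
\end{equation}
If $\sigma_i\searrow0$, then $(\Phi_{\sigma_i})$ has a norm convergent subsequence.
If $p=0$, then $\la\Psi_\sigma,N_f\Psi_\sigma\ra$ converges as $\sigma\searrow0$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:number}}
The right side of \eqref{key} has $L^2$ norm at most $Ce$. Hence $\|N_f^{1/2}\Psi_\sigma\|$ differs from $\|f_\sigma\|$ by at most $Ce$.
Since $|u_\sigma|\le\frac12$, integration in polar coordinates gives
\[
   c\alpha|u_\sigma|^2\log\frac1{2\sigma}\le\|f_\sigma\|^2\le C\alpha|u_\sigma|^2\Big(1+\log\frac1\sigma\Big).
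\]
This proves the bounds. The last statement follows from \eqref{grad}. \qed

\subsection{Proof of Theorem \ref{thm:rep}, parts 1--3}
Pass to a subsequence with $\Phi_{\sigma_i}\to\Phi$. By \eqref{grad}, $f_\sigma\1_{|k|\ge\rho}\to f_0\1_{|k|\ge\rho}$ in $\hh$,
so the corresponding Weyl operators converge strongly. Therefore
\begin{equation}\label{limit}
   \omega_{p,\sigma_i}(A)\to\omega_p(A):=\la\Phi,\alpha_p(A)\Phi\ra
\end{equation}
for $A\in\alg_\rho$, and by density for $A\in\alg$. This state is normal on $\alg_\rho$, which proves part 1.

The middle term in part 2 equals $\|a_k\Phi_\sigma\|^2-|\la\Phi_\sigma,a_k\Phi_\sigma\ra|^2$, where $\Phi_0=\Phi$.
For every measurable set $M$, the form $\psi\mapsto\int_M\|a_k\psi\|^2dk$ is lower semicontinuous.
So $a_k\Phi$ obeys the bound \eqref{key} with $\sigma=0$. As $\frac73<\frac52$, part 2 follows.

By \eqref{limit}, $\pi_p$ is a non-zero subrepresentation of two copies of the irreducible representation
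$\pi_{Fock}\circ\alpha_p$. This proves part 3. \qed

\subsection{Proof of Theorem \ref{thm:rep}, part 4}
The statements on $N_f$ are contained in Theorem \ref{thm:number}, \eqref{grad} and Proposition \ref{prop}.
If $p=0$, then $f_0=0$ and $\alpha_0$ is the identity map.

If $p\ne0$, then $u_0\neq0$, so $f_0\notin\hh$. Let $g_\rho$ be the multiple of $f_0\1_{|k|\ge\rho}$ with $\la f_0,g_\rho\ra=\pi/2$.
Then $\|g_\rho\|\to0$ as $\rho\searrow0$. Hence $W(ig_\rho)\to1$ strongly, while $\alpha_p(W(ig_\rho))=-W(ig_\rho)\to-1$.
So the two representations have no non-zero intertwiner.
Statement (a) holds because $\omega_p$ is normal on the type I factor $\alg_\rho$.

For (b), let $\cK$ be the closure of the real space of vectors \eqref{local}, and let $\cM=\alg(B)''$.
Up to a constant phase,
\begin{equation}\label{curl}
   k\wedge g=|k|^{-1/2}(J_1+i|k|J_2),\qquad
   \|g\|^2=\int\big(|k|^{-3}|J_1|^2+|k|^{-1}|J_2|^2\big)\,d^3k,
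\end{equation}
where $J_n$ is the Fourier transform of $\curl j_n$. The cross term in $\|g\|^2$ is odd in $k$ and drops out.
Thus $\|g\|$ controls the $H^{-3/2}$ norm of $\curl j_n$. It follows that \eqref{curl} holds for all $g\in\cK$, where
$J_n$ is the Fourier transform of a real distribution supported in $\overline B$. In particular $J_n$ is entire, $J_n(0)=0$, and
$|\nabla J_n|\le C_B\|g\|$ on the unit ball. Hence
\begin{equation}\label{point}
    |g(k)|\le C_B|k|^{-1/2}\|g\|\qquad(|k|\le1,\ g\in\cK).
\end{equation}
Since $|f_\sigma(k)|\le Ce|k|^{-3/2}$, the functional $g\mapsto\re\int\overline{f_0}\,g$ is bounded on $\cK$.
It therefore equals $\re\la f_B,g\ra$ for some $f_B\in\cK$. By dominated convergence,
\[
  \omega_{p,\sigma_i}(W(ig))\to e^{2i\re\la f_B,g\ra}\la\Phi,W(ig)\Phi\ra .
\]
So on $\alg(B)$, $\omega_p$ is the vector state of $W(f_B)\Phi$, and is normal in the Fock representation.

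Quasi-equivalence follows once this state is faithful on $\cM$. As $W(f_B)$ normalizes $\cM$,
it suffices to show that $\Phi$ is separating. We use a variant of the Reeh--Schlieder and antilocality arguments \cite{SG}.
Split $\hh=\hh_<\oplus\hh_>$ at $|k|=1$. By \eqref{key}, $\Phi$ has no photons in $\hh_>$.
Let $\perp$ refer to $\re\la\cdot,\cdot\ra$, and put $\cL=\cK^\perp\cap\hh_>$.
Suppose that $z\in\cM$ and $z\Phi=0$. Since $z$ commutes with $W(g)$ for $g\in\cK^\perp$, we have
\[
   z\,W(g)\,e^{ta^*(\ell)}\Phi=0\qquad(g\in\cK^\perp,\ \ell\in\cL,\ t\in\R).
\]
The left side is entire in $t$. Taking $t=i$ gives $zW(g)\Phi=0$ for all $g\in\cK^\perp+i\cL$.
If this real subspace is dense in $\hh$, then $z=0$ by irreducibility.

Its complement is $\cK\cap i\,\overline{(\cK+\hh_<)}$. By \eqref{point}, the projection $\cK\to\hh_<$ is Hilbert--Schmidt.
So the projection $\cK\to\hh_>$ has closed range, and $\cK+\hh_<$ is closed.
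An element $g$ of the complement thus agrees, for $|k|>1$, with $ig'$ for some $g'\in\cK$.
By \eqref{curl}, $(J_1-iJ_1')+i|k|(J_2-iJ_2')=0$ for $|k|>1$. Continue this identity analytically from both ends of each
line through the origin. This gives $J_n=iJ_n'$. Both $J_n$ and $J_n'$ come from real distributions, so they vanish, and $g=0$. \qed

\section{Proofs of Theorem \ref{thm:shell} and Proposition \ref{prop}}\label{sec:key}

In Sections \ref{sec:gap}--\ref{sec:mass}, $\kappa$ is an arbitrary form factor. We write $H=H(p)$ and $K=H-E(p)$.
Operator inequalities are meant in the sense of forms.

\subsection{The spectral gap}\label{sec:gap}
Let $\cH_\rho=\C^2\otimes\Fo_\rho$, regarded as the subspace of $\cH$ without photons of energy below $\rho$.

\begin{lemma}\label{lem:basic}
For $|p|\le\frac25$ and all $q\in\R^3$,
\begin{gather}
   v^2+H_f\le2K+p^2+C\alpha\le2K+\tfrac14,\label{vbound}\\
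   H(p-q)-E(p)\ge\frac{K}{1+2|q|}-\frac{|q|}2 .\label{shift}
\end{gather}
If $\kappa$ vanishes for $|k|<\rho$, the same holds for the restriction of $H$ to $\cH_\rho$, with $E$ the bottom of its spectrum.
\end{lemma}

\begin{proof}
By \eqref{field}, $Z+\frac12H_f\ge-C\alpha$. Testing with the vacuum gives $E\le p^2/2+C\alpha$. This proves \eqref{vbound}.
For $q\neq0$, let $t=2|q|/(1+2|q|)$. Then $q\cdot v\le\frac t2v^2+\frac{q^2}{2t}\le tK+\frac t8+\frac{q^2}{2t}$, so
\[
  K-q\cdot v+\frac{q^2}2\ge(1-t)K-\frac t8-\frac{|q|}4\ge(1-t)K-\frac{|q|}2.\qedhere
\]
\end{proof}

A superscript $\rho$ will refer to the form factor $\kappa\1_{|k|\ge\rho}$. Let $E^\rho(p)$ be the bottom of the spectrum of
$H^\rho(p)$ on $\cH_\rho$, and put $K^\rho=H^\rho-E^\rho$.

\begin{lemma}\label{lem:gap}
Let $|p|\le\frac25$ and $0<\rho\le2$. Then $K^\rho\ge0$ on $\cH$, and
\begin{equation}\label{compare}
    \pm(H-H^\rho)\le Ce\,(K^\rho+\rho),\qquad |E-E^\rho|\le Ce\rho .
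\end{equation}
The kernel of $K^\rho$ is a two-dimensional subspace of $\cH_\rho$. On its orthogonal complement in $\cH_\rho$ we have $K^\rho\ge\rho/4$.
\end{lemma}

\begin{proof}
Let $T$ be the energy of the photons with $|k|<\rho$. Fix a configuration of these photons, with total momentum $q$ and energy $t\ge|q|$.
There $H^\rho(p)$ acts as $H^\rho(p-q)|_{\cH_\rho}+t$. Hence \eqref{shift} gives
\begin{equation}\label{soft}
    K^\rho\ge T/2 .
\end{equation}
Let $\xi=\phi(G\1_{|k|<\rho})$, so that $v=v^\rho-\xi$. Write $\la X\ra=\la\psi,X\psi\ra$ for a unit vector $\psi$. By \eqref{field},
\[
   \|\xi\psi\|^2\le C\alpha\rho\,\la T+\rho\ra,\qquad|\la Z-Z^\rho\ra|\le Ce\la T+\rho\ra .
\]
Consequently
\[
  |\la H-H^\rho\ra|\le\|v^\rho\psi\|\,\|\xi\psi\|+\tfrac12\|\xi\psi\|^2+|\la Z-Z^\rho\ra|
  \le Ce\big(\rho\|v^\rho\psi\|^2+\la T+\rho\ra\big).
\]
With \eqref{vbound} and \eqref{soft}, this proves \eqref{compare}.

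Let $\mu(\rho)$ be the third min-max value of $K^\rho$ on $\cH_\rho$. We claim that $\mu(\rho)\ge\rho/4$.
For $1\le\rho\le2$ there is no interaction and $K^\rho\ge H_f/2$, so the claim holds.
Assume it for some $\rho$. By \eqref{soft}, $K^\rho\ge\rho/4$ on $\cH_{\rho/2}\ominus\cH_\rho$.
So the third min-max value of $K^\rho$ on $\cH_{\rho/2}$ is also at least $\rho/4$.
Applying \eqref{compare} to the form factor $\kappa\1_{|k|\ge\rho/2}$, we get
\[
   \mu(\rho/2)\ge(1-Ce)\rho/4-2Ce\rho\ge\rho/8 .
\]
This proves the claim for all $\rho$. Thus $0$ is an eigenvalue of $K^\rho$ on $\cH_\rho$ of multiplicity at most two.
By (C) the multiplicity is exactly two, and by \eqref{soft} the kernel contains no other vectors.
\end{proof}

\subsection{Flatness of the mass shell}
The next lemma is the main step.

\begin{lemma}\label{lem:flat}
Let $|p|\le\frac13$. Then $E$ is differentiable at $p$, and $u=\nabla E(p)$ satisfies $|u|\le\frac12$.
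With $V=v-u$, for every unit vector $n\in\R^3$,
\begin{equation}\label{V}
    \pm\, n\cdot V\le Cs^{-2/3}(K+s),\qquad0<s\le2 .
\end{equation}
\end{lemma}

\begin{proof}
For $0<w\le w_0:=\frac1{15}$, let
\[
    D(w)=\sup_{|q|\le w}\big(2F(p)-F(p+q)-F(p-q)\big).
\]
Define $D^\rho(w)$ in the same way from $F^\rho=E^\rho-p^2/2$. By \eqref{compare}, $|D-D^\rho|\le Ce\rho$.
Since $F^1=0$ on the ball of radius $\frac25$, we have $D(w_0)\le1$. We claim that, for $0<\rho\le1$ and $0<\theta\le\frac1{18}$,
\begin{equation}\label{improve}
    D(w)\le\rho\quad\Longrightarrow\quad D(\theta w)\le(72\,\theta^2+Ce)\,\rho .
\end{equation}

To prove this, we work in $\cH_\rho$. Let $P$ project onto $\ker K^\rho$. By (C), $Pv^\rho P=u^\rho P$ for some $u^\rho\in\R^3$.
Put $V^\rho=v^\rho-u^\rho$ and
\[
   m(q)=\infspec(K^\rho+q\cdot V^\rho)=F^\rho(p+q)-F^\rho(p)-q\cdot(u^\rho-p).
\]
Since $PV^\rho P=0$, we have $m\le0$. Also, $-m(q)-m(-q)$ is the second difference of $F^\rho$.
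Hence $m(\pm q)\ge-D^\rho(w)\ge-2\rho$ for $|q|\le w$. In other words,
\[
    \pm\,q\cdot V^\rho\le K^\rho+2\rho\qquad(|q|\le w).
\]
Let $\psi$ be a unit vector and $x^2=\la\psi,K^\rho\psi\ra$. The expectation of $K^\rho+2\rho$ is at most $2\rho$ in $P\psi$.
By the gap, it is at most $9x^2$ in $(1-P)\psi$. Using $PV^\rho P=0$ again, we find
$|\la\psi,q\cdot V^\rho\psi\ra|\le6\sqrt{2\rho}\,x+9x^2$. Therefore
\[
   \la\psi,(K^\rho+\theta q\cdot V^\rho)\psi\ra\ge\tfrac12x^2-6\theta\sqrt{2\rho}\,x\ge-36\,\theta^2\rho .
\]
Thus $D^\rho(\theta w)\le72\,\theta^2\rho$, and \eqref{improve} follows.

Now fix $\theta=144^{-2}$, and take $\alpha_0$ so small that $72\,\theta^2+Ce\le\theta^{3/2}$.
Iterating \eqref{improve} gives $D(\theta^jw_0)\le\theta^{3j/2}$ for all $j\geq0$. Hence $D(w)\le Cw^{3/2}$.

Let $u-p$ be any supergradient of the concave function $F$ at $p$, and let $V=v-u$. As above,
\[
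   0\ge F(p+q)-F(p)-q\cdot(u-p)=\infspec(K+q\cdot V)\ge-D(|q|)\ge-C|q|^{3/2}
\]
for $|q|\le w_0$. So $E$ is differentiable at $p$, with gradient $u$, and \eqref{shift} gives $|u|\le\frac12$.
The choice $q=\mp\frac12w_0s^{2/3}n$ gives \eqref{V}.
\end{proof}

\subsection{The photon cloud}\label{sec:pull}
Let $|p|\le\frac13$. Define
\begin{gather*}
  f_k=\frac{G_k\cdot u}{|k|-k\cdot u},\qquad b_k=a_k-f_k,\qquad h_k=G_k+kf_k,\\
  L_k=H(p-k)+|k|-E(p),\qquad Y_k=h_k\cdot V-S_k-\tfrac12k^2f_k .
\end{gather*}
Note that $|f_k|\le|G_k|/|k|$ and $|h_k|\le2|G_k|$.
The commutation relations give $a_kv=(v-k)a_k-G_k$. Since $k\cdot G_k=0$, they also give the pull-through formula
\begin{equation}\label{pull0}
    a_kK=L_ka_k-G_k\cdot v+S_k .
\end{equation}
Insert $L_k-K=|k|-k\cdot u-k\cdot V+k^2/2$. By the choice of $f_k$, the term $G_k\cdot u$ cancels, and we obtain
\begin{equation}\label{pull}
    b_kK=L_kb_k-Y_k,\qquad b_kV=(V-k)b_k-h_k .
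\end{equation}
On vectors $\psi\in D(H)$ these identities hold in each $n$-photon sector, for almost every $k$, and $b_k\psi\in\cH$.
If also $b_kK\psi\in\cH$, then testing against the core in (A) shows that $b_k\psi\in D(H)$, and that the first identity holds in $\cH$.

We use the norms $\|\psi\|_s=\|(K+s)^{1/2}\psi\|$ and $\|\psi\|_s^*=\|(K+s)^{-1/2}\psi\|$.
Let $0<|k|\le1$, $0\le r\le1$ and $s=|k|+r$. By \eqref{shift}, $L_k+r\ge\frac13(K+s)$. Hence
\begin{equation}\label{res}
    s^{1/2}\|(L_k+r)^{-1}\psi\|\le\|(L_k+r)^{-1}\psi\|_s\le3\|\psi\|_s^* .
\end{equation}
By \eqref{V}, and since $\|\psi\|_s^*\le s^{-1}\|\psi\|_s$,
\begin{equation}\label{Y}
    \|n\cdot(V-k)\psi\|_s^*\le Cs^{-2/3}\|\psi\|_s,\qquad\|Y_k\psi\|_s^*\le C|G_k|\,s^{-2/3}\|\psi\|_s .
\end{equation}
For $|k|>1$, we have $Y_k=0$, $h_k=0$ and $L_k\ge|k|/2$.

\begin{lemma}\label{lem:cloud}
Every normalized $\Psi\in\ker K$ satisfies
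\begin{equation}\label{b}
    \|b_k\Psi\|_{|k|}\le C|G_k|\,|k|^{-1/6},\qquad\|b_k\Psi\|\le C|G_k|\,|k|^{-2/3}.
\end{equation}
Suppose that $f\in\hh$, and let $\Pi$ project onto $\C^2\otimes W(f)\Omega$. Then $\|(1-\Pi)\Psi\|^2\le C\alpha$, and $\dim\ker K\le2$.
If $\dim\ker K=2$, then
\begin{equation}\label{poincare}
    \|\chi\|^2\le2\int\|b_k\chi\|^2dk\qquad\text{for all }\chi\perp\ker K .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pull}, $b_k\Psi=L_k^{-1}Y_k\Psi$. Since $\|\Psi\|_s=s^{1/2}$, the bounds \eqref{res} and \eqref{Y} with $r=0$ give \eqref{b}.
Next, $1-\Pi\le W(f)N_fW(f)^*$, which means that
\[
     \|(1-\Pi)\psi\|^2\le\int\|b_k\psi\|^2dk .
\]
For $\psi=\Psi$ the right side is at most $C\alpha<1$. So $\Pi$ is injective on $\ker K$.
If the projection $P$ onto $\ker K$ has rank two, then $\tr\Pi(1-P)=\tr P(1-\Pi)\le C\alpha\le\frac12$.
Hence $\|\Pi\chi\|^2\le\frac12\|\chi\|^2$ for $\chi\perp\ker K$, and \eqref{poincare} follows.
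\end{proof}

\subsection{The renormalized mass}\label{sec:mass}

\begin{lemma}\label{lem:mass}
Let $|p|\le\frac13$, and suppose that $f\in\hh$ and $\dim\ker K=2$. Let $\Psi\in\ker K$ and $n\in\R^3$ be unit vectors,
and put $\eta=n\cdot V\Psi$. Then $\eta\perp\ker K$ and $\la\eta,K^{-1}\eta\ra\le C\alpha$.
\end{lemma}

\begin{proof}
We have $E(p+q)\le E(p)+q\cdot\la\Psi,v\Psi\ra+q^2/2$ for all $q$. So $\la\Psi,v\Psi\ra=u$ for every unit vector in $\ker K$,
and by polarization $\eta\perp\ker K$. By \eqref{b}, $\|a_k\Psi\|\le C|G_k|/|k|$. Hence
\[
   |p-u|=|\la\Psi,(P_f+\phi(G))\Psi\ra|\le\int\big(|k|\,\|a_k\Psi\|^2+2|G_k|\,\|a_k\Psi\|\big)dk\le C\alpha .
\]
With \eqref{vbound}, this gives $\|\eta\|^2\le\|v\Psi\|^2-u^2\le C\alpha$.

For $0<r\le1$, let $\chi=\chi_r=(K+r)^{-1}\eta$. Apply $b_k$ to the equation $(K+r)\chi=n\cdot V\Psi$ and use \eqref{pull}:
\[
   (L_k+r)\,b_k\chi=Y_k\chi+n\cdot(V-k)\,b_k\Psi-n\cdot h_k\,\Psi .
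\]
In particular $b_k\chi=0$ for $|k|>1$. For $|k|\le1$, put $s=|k|+r$. By \eqref{V}, $\|\chi\|_r=\|\eta\|_r^*\le Cr^{-1/6}$.
Together with \eqref{b}, this gives
\[
   \|\chi\|_s\le Cr^{-1/6}+s^{1/2}\|\chi\|,\qquad
   \|b_k\Psi\|_s\le(s/|k|)^{1/2}\|b_k\Psi\|_{|k|}\le C|G_k|\,s^{1/2}|k|^{-2/3}.
\]
Also $\|h_k\Psi\|_s^*\le2|G_k|s^{-1/2}$. So \eqref{res} and \eqref{Y} yield
\[
   \|b_k\chi\|\le C|G_k|\,s^{-2/3}\big(\|\chi\|+s^{-1/2}r^{-1/6}+|k|^{-2/3}\big).
\]
Insert this into \eqref{poincare}, and write $t=|k|$:
\[
   \|\chi\|^2\le C\alpha\int_0^1\frac{t}{(t+r)^{4/3}}\Big(\|\chi\|^2+\frac{r^{-1/3}}{t+r}+t^{-4/3}\Big)dt
   \le C\alpha\big(\|\chi\|^2+r^{-2/3}\big).
\]
Thus $\|\chi_r\|^2\le C\alpha r^{-2/3}$. By the spectral theorem,
\[
   \la\eta,K^{-1}\eta\ra=\la\eta,(K+1)^{-1}\eta\ra+\int_0^1\|\chi_r\|^2dr\le C\alpha.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:shell}}
Take $\kappa=\kappa_\sigma$ with $\sigma\ge0$. Differentiability was shown in Lemma \ref{lem:flat}.
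By Lemma \ref{lem:gap}, $E^\rho(p)$ is an isolated eigenvalue on $\cH_\rho$, of constant multiplicity two.
Analytic perturbation theory \cite[Chapter VII]{Ka} shows that it is analytic in $p$, with
\[
    (n\cdot\nabla)^2E^\rho=1-2\la\eta,(K^\rho)^{-1}\eta\ra .
\]
Here $\eta$ is the vector of Lemma \ref{lem:mass} for the form factor $\kappa\1_{|k|\ge\rho}$. That lemma gives the mass bound
\[
    1-C\alpha\le\nabla^2E^\rho(p)\le1\qquad(|p|\le\tfrac13),
\]
uniformly in $\rho$ and $\sigma$. Rotation invariance gives $\nabla E^\rho(0)=0$, and so $|\nabla E^\rho(p)-p|\le C\alpha|p|$.

If concave functions converge near $p$, and they and their limit are differentiable at $p$, then their gradients at $p$ converge.
By \eqref{compare}, $E^\rho\to E$ as $\rho\searrow0$. Also $|E(p,\sigma)-E(p,0)|\le Ce\sigma$, because
$\kappa_\sigma=\kappa_0$ for $|k|\ge\sigma$. This proves both parts of \eqref{grad}.

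Now let $\sigma>0$, and let $\Psi^\rho$ be a normalized ground state of $H^\rho$. By \eqref{compare}, $\la\Psi^\rho,K\Psi^\rho\ra\to0$.
So every weak limit point $\Psi$ of $\Psi^\rho$, as $\rho\searrow0$, lies in $\ker K$.
Since $\sigma>0$ and $\nabla E^\rho\to u$, we have $f^\rho\to f$ in $\hh$. Hence the rank two projections $\Pi^\rho$ converge to $\Pi$ in norm.
Lemma \ref{lem:cloud} gives $\|\Pi\Psi\|^2\ge1-C\alpha$, so $\Psi\ne0$. By the same lemma and (C), $\dim\ker K=2$. \qed

\subsection{Proof of Proposition \ref{prop}}
The bound \eqref{key} is \eqref{b} for $\kappa=\kappa_\sigma$.

For compactness, regard $k\mapsto b_k\Psi_\sigma$ as an element of $\hh\otimes\cH$, and let $\delta>0$.
By \eqref{key}, there is $\rho>0$ such that its part with $|k|<\rho$ has norm at most $\delta$, for all $\sigma$.
For $\sigma\le\rho\le|k|\le1$, \eqref{pull0} gives
\[
    b_k\Psi_\sigma=L_k^{-1}(G_k\cdot v-S_k)\Psi_\sigma-f_\sigma(k)\Psi_\sigma .
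\]
On this shell, $G$ does not depend on $\sigma$, and $f_\sigma\to f_0$ uniformly. By \eqref{vbound}, $\|v\Psi_\sigma\|\le\frac12$.
By \eqref{vbound}, \eqref{shift} and the resolvent identity, $k\mapsto L_k^{-1}$ is norm Lipschitz on the shell, uniformly in $\sigma$.
Replace $f_\sigma$ by $f_0$, and replace $L_k^{-1}$ by a step function on a fixed fine partition of the shell.
Then, for all small $\sigma$, $b\,\Psi_\sigma$ lies within $2\delta$ of $\mathfrak m\otimes\cH$.
Here $\mathfrak m\subset\hh$ is spanned by the restrictions to the cells of $f_0$ and of the components of $G$ and $k\wedge G$.
It is finite-dimensional and independent of $\sigma$.

Let $N^\perp$ count the photons orthogonal to $\mathfrak m$. Since $a_k\Phi_\sigma=W(f_\sigma)^*b_k\Psi_\sigma$, we have shown that
$\la\Phi_\sigma,N^\perp\Phi_\sigma\ra\le4\delta^2$. Also $\la\Phi_\sigma,N_f\Phi_\sigma\ra\le C\alpha$, by \eqref{key}.
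Let $Q$ be the finite rank projection onto the states with at most $j$ photons, all in $\mathfrak m$. Then $1-Q\le N^\perp+N_f/j$.
For large $j$ and all small $\sigma$, this gives $\|(1-Q)\Phi_\sigma\|\le3\delta$. So the sequence $(\Phi_{\sigma_i})$ is totally bounded.

Finally, let $p=0$, so that $f_\sigma=0$ and $\Phi_\sigma=\Psi_\sigma$. Suppose that $\Psi_{\sigma_i}\to\Phi$, and put $K_0=H(0,0)-E(0,0)$.
Applying \eqref{compare} with $\rho=\sigma$ to $\kappa_\sigma$ and to $\kappa_0$, we get $\la\Psi_\sigma,K_0\Psi_\sigma\ra\le C\sigma$.
Hence $\Phi\in\ker K_0$, and \eqref{vbound} gives $\|H_f^{1/2}(\Psi_{\sigma_i}-\Phi)\|\to0$.
The bound \eqref{key} controls small $|k|$ uniformly, so $\la\Psi_{\sigma_i},N_f\Psi_{\sigma_i}\ra\to\la\Phi,N_f\Phi\ra$.
By Lemma \ref{lem:cloud} and (C), this number is the same for all unit vectors in $\ker K_0$.
The limit is therefore independent of the subsequence. \qed

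\end{document}
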